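\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bX}{{\bf X}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
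\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\title[Unimodular Matrices in Several Variables]{Unimodular Polynomial Matrices in Several Variables over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the probability that a random $n\times k$ matrix polynomial in $r$ variables over $\Fq$ is unimodular. For $k\le n-r$ it equals $\prod_{i=1}^k(1-q^{i+r-1-n})$ up to an error which is exponentially small in $n$, uniformly in $q$ and in the degree. This extends a formula of Arora, Ram and Venkateswarlu for one variable and uniformly distributed coefficients. Our coefficients need only be independent and not concentrated on a coset of a proper subgroup, and the exponent in the error term has the optimal order. We also prove a version over every finitely generated $\Fq$-algebra, in which all terms of degree at least two may be prescribed.
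\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $q$ is a prime power and $\Fq$ is the field of order $q$. We write $M_{n,k}(R)$ for the set of $n\times k$ matrices over a commutative ring $R$, and $I_{n,k}$ for the one with ones on the main diagonal and zeros elsewhere. For $k\le n$, such a matrix is \emph{unimodular} if its $k\times k$ minors generate the unit ideal, that is, if it has rank $k$ modulo every maximal ideal. Over $\Fq[x]$ this says that the minors are coprime. Over $\Fq[x_1,\ldots,x_r]$ it says, by the Quillen--Suslin theorem, that the matrix can be completed to an invertible one.

Let $M_{n,k}(q;r,d)$ be the set of $n\times k$ matrices over $\Fq[x_1,\ldots,x_r]$ of total degree at most $d$ in which the coefficient of $x_1^d$ is $I_{n,k}$. The entries of the other coefficient matrices are the \emph{free coefficients}.

\begin{question}\label{q:main}
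What is the probability that a random element of $M_{n,k}(q;r,d)$ is unimodular?
\end{question}

For $d=1$ this asks how often a linear control system which depends affinely on $r-1$ parameters is reachable for all values of the parameters in $\overline{\mathbb F}_q$. For the uniform distribution, the case $r=d=1$ was settled by Lieb, Jordan and Helmke \cite{LJH}. Ram \cite{zerokernel} conjectured that their answer holds for all $d$, and asked which other families of matrices give the same probability. Arora, Ram and Venkateswarlu \cite[Thm.~4.1]{ARV} proved the conjecture.

\begin{theorem}[Arora, Ram, Venkateswarlu]\label{th:arv}
For $k<n$, the proportion of unimodular elements of $M_{n,k}(q;1,d)$ is $\prod_{i=1}^k(1-q^{i-n})$.
\end{theorem}

Ram \cite{adjoint} has since counted monic matrix polynomials in one variable with any prescribed Smith normal form. These arguments use canonical forms which are not available in several variables. There the usual tool is the closed point sieve of Poonen \cite{Poonen}; see Bruce and Erman \cite{BE} for the case of a single column. The sieve gives densities as the degree tends to infinity. We answer Question~\ref{q:main} in every degree, and for a wide class of distributions.

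\begin{definition}
Let $0<\eps\le 1/2$. A random element of $\Fq$ is \emph{$\eps$-balanced} if it lies in any given coset of a proper additive subgroup with probability at most $1-\eps$.
\end{definition}

The uniform distribution is $\frac12$-balanced. When $q$ is prime the condition says only that no value has probability greater than $1-\eps$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $r,d\ge1$ and $1\le k\le n-r$. If the free coefficients of $\bA\in M_{n,k}(q;r,d)$ are independent and $\eps$-balanced, then
\[
\PP(\bA\text{ is unimodular})=\prod_{i=1}^k(1-q^{i+r-1-n})+O(ne^{-c\eps n}),
\]
where $c>0$ and the implied constant depend only on $r$.
\end{theorem}

An error term is unavoidable for $r=2$, even with uniform coefficients. The exponent $\eps n$ has the right order, and so does the resulting range $\eps\gg(\log n)/n$. For $k>n-r$ and fixed $q,\eps$ the probability tends to zero. These facts are proved in Remarks~\ref{rem:sharp} and~\ref{rem:range}. We do not determine the best value of $c$.

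The polynomial ring can be replaced by the coordinate ring of any affine variety, and most of the coefficients can be prescribed. Let $R$ be a nonzero quotient of $\Fq[x_1,\ldots,x_N]$ of Krull dimension $r$. Let $\Delta$ be the sum of the degrees of the irreducible components of the corresponding subvariety of $\mathbb A^N$. An element of $R$ has \emph{degree at most $d$} if it is represented by a polynomial of degree at most $d$. Put $|\fp|=|R/\fp|$ and $\zeta_R(s)=\prod_\fp(1-|\fp|^{-s})^{-1}$, the product being over maximal ideals.

\begin{theorem}\label{th:general}
Let $1\le k\le n-r$ and let $\bB\in M_{n,k}(R)$ be any matrix of degree at most $d$, where $d\ge1$. Let the entries of $A_0,\ldots,A_N\in M_{n,k}(\Fq)$ be independent and $\eps$-balanced. Then $\bB+A_0+x_1A_1+\cdots+x_NA_N$ is unimodular with probability
\[
\prod_{i=0}^{k-1}\zeta_R(n-i)^{-1}+O(d^rne^{-c\eps n}),
\]
where $c>0$ and the implied constant depend only on $N$ and $\Delta$.
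\end{theorem}

For $R=\Fq$ this is an estimate of the type proved by Maples \cite{Maples} and Eberhard \cite{Eberhard}. For balanced $A$, the behaviour of $xI-A$ at finitely many fixed primes was found by Cheong and Yu \cite{CY}, and by Shen \cite{Shen} down to the sharp sparsity threshold. Nguyen and Wood \cite{NW} treated integer matrices at all primes simultaneously. These results concern rings of dimension at most one. As far as we know, Theorems~\ref{th:main} and~\ref{th:general} are new for $r\ge2$ even when the coefficients are uniform.

In Section~\ref{sec:balanced} we use entropy to compare a balanced vector with a sparser one. Section~\ref{sec:spanning} combines this with the row exchange of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, which we carry out at all prime ideals at once. In Section~\ref{sec:large} we exclude the primes with large residue field. The idea of following such primes while the matrix is revealed comes from \cite{NW}, and that of lowering dimensions with B\'ezout's theorem from \cite{Poonen}. In Section~\ref{sec:prob} we count surjections from the cokernel, as in Wood \cite{Wood}, and prove the two theorems. We also extend the theorem of Lieb, Jordan and Helmke to an exact formula in several variables (Proposition~\ref{pr:exact}).

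From now on all constants depend at most on $N$ and $\Delta$; for Theorem~\ref{th:main} we have $N=r$ and $\Delta=1$. We put $L=\eps n$ and assume that
\[
n\ge C_0,\qquad L\ge C_0\log n,
\]
where the large constant $C_0$ is chosen after all the others. Otherwise both theorems are trivial for $c\le1/C_0$. Thus fixed powers of $n$ are negligible beside the exponentials in $L$ which occur below, and $1/\eps\le n/(C_0\log n)$.

\section{Balanced Random Vectors}\label{sec:balanced}
A \emph{balanced vector} is a finite family $\xi=(\xi_j)_{j\in J}$ of independent $\eps$-balanced elements of $\Fq$. Let $\xi'$ be an independent copy of $\xi$. For a tuple $v=(v_j)_{j\in J}$ in an $\Fq$-vector space $V$, write $\xi\cdot v=\sum_j\xi_jv_j$. By an \emph{atom} of a random variable we mean the probability of a single value.

\begin{definition}
For $\tau>0$ let $\xi^{(\tau)}$ have independent coordinates, the $j$th being a sum of independent copies of $\xi_j-\xi_j'$ whose number is Poisson with mean $\tau$. Put
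\[
\sigma_\tau(v)=\sigma^\xi_\tau(v)=\PP(\xi^{(\tau)}\cdot v=0).
\]
\end{definition}

We may take $V$ finite, since only the span of $v$ matters. Fix a nontrivial additive character $\omega$ of $\Fq$. For $t\in\Fq$ and $\lambda$ in the dual space $V^*$ put
\[
\psi_j(t)=1-|\EE\,\omega(t\xi_j)|^2=\EE\bigl[1-\operatorname{Re}\omega(t(\xi_j-\xi_j'))\bigr],\qquad
\psi(\lambda)=\sum_j\psi_j(\lambda(v_j)).
\]
The Fourier coefficients of $\xi^{(\tau)}\cdot v$ are $e^{-\tau\psi(\lambda)}$, and those of $\xi\cdot v$ have modulus at most $e^{-\psi(\lambda)/2}$. Hence for all $z\in V$,
\begin{equation}\label{eq:fourier}
\sigma_\tau(v)=\frac1{|V|}\sum_{\lambda\in V^*}e^{-\tau\psi(\lambda)},\qquad
\Bigl|\PP(\xi\cdot v=z)-\frac1{|V|}\Bigr|\le\sigma_{1/2}(v)-\frac1{|V|}.
\end{equation}
In particular $\sigma_\tau(v)$ is at least $1/|V|$, is nonincreasing in $\tau$, and is the largest atom of $\xi^{(\tau)}\cdot v$. The atoms of $\xi\cdot v$ are at most $\sigma_{1/2}(v)$. The first part of the next lemma is due to Odlyzko \cite{Odlyzko}.

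\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item Suppose a random vector over a field has independent coordinates, all but $t$ of which have atoms at most $\kappa\le1$. Then it lies in a given affine subspace of codimension $u$ with probability at most $\kappa^{u-t}$.
\item The coordinates of $\xi^{(\tau)}$ have atoms at most $1-\min(\tau\eps,1)/3$.
\item If $(v_j)_{j\in T}$ has rank at least $\eps|T|$ for all $T\subseteq J$, then $\sigma_{1/2}(v)\le e^{-\eps|J|/12}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On the subspace, some $u$ coordinates are determined by the others.

(ii) The largest atom is at $0$ and is nonincreasing in $\tau$. The number of nonzero summands is Poisson with mean at least $\tau\eps$. After decreasing $\tau$ we may assume that the mean is $y=\min(\tau\eps,1)$. There is then exactly one nonzero summand with probability $ye^{-y}\ge y/3$.

(iii) Let $J\ne\emptyset$ and $h=\lceil\eps|J|/2\rceil$. As long as at least half of the indices remain, remove $h$ of them whose vectors are independent. This gives disjoint sets $I_1,\ldots,I_b$ with $bh\ge|J|/2$. By \eqref{eq:fourier}, H\"older's inequality and (ii),
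\[
\sigma_{1/2}(v)\le\prod_{i=1}^b\sigma_{b/2}\bigl((v_j)_{j\in I_i}\bigr)^{1/b}
\le\Bigl(1-\frac{\min(b\eps/2,1)}3\Bigr)^h\le e^{-\eps|J|/12}.\qedhere
\]
\end{proof}

Let $\HH$ denote Shannon entropy, with natural logarithms. The \emph{Ruzsa distance} of two random elements of a finite abelian group is
\[
\delta(X,Y)=\HH(X'-Y')-\tfrac12\HH(X)-\tfrac12\HH(Y)\ge0,
\]
where $X',Y'$ are independent copies of $X,Y$. We need the following result \cite[Prop.~1.3]{GMT}.

\begin{theorem}[Green, Manners, Tao]\label{th:gmt}
There is an absolute constant $\eta_0>0$ such that if $\delta(X,Y)\le\eta_0$, then $\delta(X,U_G)\le12\,\delta(X,Y)$ for some subgroup $G$, where $U_G$ is uniform on $G$.
\end{theorem}

We assume that $\eta_0\le1/192$ and put $\eta=\eta_0/16$.

\begin{lemma}\label{lem:subgroup}
Let $X,Y$ be random elements of a finite $\Fq$-vector space with $\delta(X,Y)\le\eta_0$. There is an additive subgroup $G$ such that $\HH(X)\le\log|G|+24\,\delta(X,Y)$, and such that $\EE\,\psi_j(\ell(X))\ge\eps/2$ for every $j$ and every linear form $\ell$ which does not vanish on $G$.
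\end{lemma}
\begin{proof}
Take $G$ from Theorem~\ref{th:gmt}, with $U_G$ independent of $X$. Put
\[
a=\HH(X\bmod G),\qquad b=\HH(X-U_G)-\HH(X)=a+\log|G|-\HH(X).
\]
Then $a,b\ge0$ and $a+b=2\delta(X,U_G)\le24\,\delta(X,Y)$, which gives the first assertion. The number $b$ is the relative entropy of the law of $X$ with respect to that of $X-U_G$. By Pinsker's inequality these laws are within $\sqrt{2b}\le1/2$ in the $\ell^1$ norm. So $|\EE\chi(X)|\le1/2$ for every character $\chi$ which is nontrivial on $G$. The $t\in\Fq$ for which $\omega(t\ell(\cdot))$ is trivial on $G$ form a proper subgroup, and $\xi_j-\xi'_j$ lies outside it with probability at least $\eps$. The second assertion follows.
\end{proof}

\begin{definition}
A tuple $v$ is \emph{robust} in $V$ if every subspace $V'$ of $V$ satisfies $\codim V'\le\eps\cdot\#\{j:v_j\notin V'\}$.
\end{definition}

Part (i) of the next lemma is a finite field counterpart of an inequality of Hunter, Kwan, Sauermann and Sawhney \cite[Prop.~2.1]{HKSS}.

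\begin{lemma}\label{lem:gain}
Let $\tau\in\{\frac12,\frac18\}$, $\Theta=|V|\sigma_\tau(v)$ and $g=\log(\sigma_{\tau/4}(v)/\sigma_\tau(v))$.
\begin{enumerate}[(i)]
\item If $v$ spans $V$, then $g\ge\eta\eps\log_q\Theta$.
\item If $v$ is robust in $V$, then $g\ge\eta\log_q\Theta$.
\item If $g\le\eta$, then all but at most $1/\eps$ of the $v_j$ lie in a subspace with at most $e^{24\eta}/\sigma_\tau(v)$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W,W'\in V^*$ be independent, each equal to $\lambda$ with probability $e^{-\tau\psi(\lambda)}/\Theta$. Direct calculation and Jensen's inequality give
\[
\log\Theta=\HH(W)-\tau\EE\psi(W),\qquad
\log\bigl(|V|\sigma_{\tau/4}(v)\bigr)\ge\HH(W-W')-\tfrac\tau4\EE\psi(W-W').
\]
Since $1-|z|^2\le2(1-\operatorname{Re}z)$, we have $\EE\psi(W-W')\le2\EE\psi(W)$. Therefore
\begin{equation}\label{eq:gibbs}
g\ge\delta(W,W)+\tfrac1{16}\EE\psi(W),\qquad \HH(W)\ge\log\Theta.
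\end{equation}

For (iii), apply Lemma~\ref{lem:subgroup} with $X=Y=W$. The subgroup $G\subseteq V^*$ has at least $e^{-24\eta}\Theta$ elements, so the subspace of $V$ which it annihilates has at most $e^{24\eta}/\sigma_\tau(v)$. Each $v_j$ outside this subspace contributes at least $\eps/2$ to $\EE\psi(W)\le16\eta$. This proves (iii).

Next, any two random elements $X,Y$ of $\Fq$ satisfy
\begin{equation}\label{eq:onedim}
\delta(X,Y)+\eps^{-1}\EE\psi_j(X)\ge\eta_0\HH(X)/\log q.
\end{equation}
Indeed the right side is at most $\eta_0$, so we may assume that Lemma~\ref{lem:subgroup} applies. If $G\ne0$ the second term on the left is at least $1/2$. If $G=0$ the first is at least $\HH(X)/24$.

Let $(v_j)_{j\in I}$ be a basis of $V$, order $I$, and use $W_j=W(v_j)$, $j\in I$, as coordinates of $W$. By the chain rule, and since conditioning reduces entropy,
\[
\delta(W,W)\ge\sum_{j\in I}\Bigl(\HH(W_j-W_j'\mid W_{<j},W'_{<j})-\HH(W_j\mid W_{<j})\Bigr).
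\]
Given $W_{<j}$ and $W'_{<j}$, the elements $W_j$ and $W'_j$ are independent. Applying \eqref{eq:onedim} to them, averaging and summing over $j$, we obtain
\begin{equation}\label{eq:tensor}
\delta(W,W)+\eps^{-1}\sum_{j\in I}b_j\ge\eta_0\HH(W)/\log q,\qquad\text{where } b_j=\EE\psi_j(W(v_j)).
\end{equation}
Together with \eqref{eq:gibbs} this gives (i). For (ii), choose the basis greedily in increasing order of $b_j$. For each $t\ge0$,
\[
\#\{j\in I:b_j>t\}=\codim\operatorname{span}\{v_j:b_j\le t\}\le\eps\cdot\#\{j\in J:b_j>t\}.
\]
Integration over $t$ gives $\sum_{j\in I}b_j\le\eps\,\EE\psi(W)$. Now (ii) follows from \eqref{eq:gibbs} and \eqref{eq:tensor}.
\end{proof}

\section{Row Spaces and Spanning Tuples}\label{sec:spanning}
By a \emph{prime} we mean a prime ideal $\fp$ of $R$, not necessarily maximal; thus $|\fp|$ may be infinite. Let $\dim\fp$ be the Krull dimension of $R/\fp$ and $K_\fp$ its field of fractions. The image over $K_\fp$ of a matrix or vector $\bX$ is written $\bX(\fp)$.

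\begin{lemma}\label{lem:bezout}
Let $D\ge1$. To any sets $\cF_1,\ldots,\cF_r$ of elements of $R$ of degree at most $D$ one can assign a set $\Gamma(\cF_1,\ldots,\cF_r)$ of at most $\Delta D^r$ primes, with the following property. For every nonempty family $(\cF_i)$ of such sets, each prime minimal over $\bigcup_i\cF_i$ lies in $\Gamma(\cF_{i_1},\ldots,\cF_{i_r})$ for some indices $i_1,\ldots,i_r$, not necessarily distinct. In particular, at most $\Delta D^r$ primes are minimal over any one such set.
\end{lemma}
\begin{proof}
Start with the minimal primes of $R$ and perform $r$ steps. In step $j$, keep each prime $\fq$ which contains $\cF_j$. For any other $\fq$, select $f\in\cF_j\setminus\fq$ by a fixed rule and replace $\fq$ by the primes minimal over $\fq+(f)$. By B\'ezout's inequality, a step multiplies the sum of the degrees of the corresponding varieties by at most $D$. Let $\Gamma$ be the final set.

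Let $\fp$ be minimal over $\bigcup_i\cF_i$ and let $\fq_0\subseteq\fp$ be a minimal prime of $R$. If $\fq_{j-1}\ne\fp$, choose $i_j$ with $\cF_{i_j}\not\subseteq\fq_{j-1}$. One of the primes $\fq_j$ replacing $\fq_{j-1}$ satisfies $\fq_{j-1}\subsetneq\fq_j\subseteq\fp$. As $R$ has dimension $r$, we reach $\fp$ within $r$ steps, and it is kept thereafter.
\end{proof}

\begin{definition}
A prime $\fp$ is \emph{critical} for a matrix $\bX$ if $\rank\bX(\fq)>\rank\bX(\fp)$ for all primes $\fq\subsetneq\fp$.
\end{definition}

A critical prime is minimal over the minors of size $\rank\bX(\fp)+1$. Hence a matrix of degree at most $d$ with at most $n$ columns has at most $(n+1)\Delta(nd)^r$ critical primes. Part (i) of the next lemma is the exchange argument of \cite{KKS}. Part (ii) allows the prime to depend on the matrix.

\begin{lemma}\label{lem:exchange}
Let $m,m'\le n$, $1\le s\le m'$, $\Lambda\ge1$ and $0<\beta\le1$. Let $\bX\in M_{m',m}(R)$ have independent random rows $X_i$ and let $Y\in R^m$ be a random vector, all of degree at most $d$. Suppose that for each $\fp$, the vector $Y(\fp)$ lies in any given subspace of dimension less than $s$ with probability at most $\beta/(2n)$. Let $\mathcal H$ be a set of pairs $(\fp,H)$, with $H$ a subspace of $K_\fp^m$, such that
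\[
\PP(Y(\fp)\in H)\ge\max\bigl\{\beta,\ \Lambda\max_i\PP(X_i(\fp)\in H)\bigr\}.
\]
Say that $\fp$ \emph{occurs} if $\fp$ and the row space of $\bX(\fp)$ form a pair in $\mathcal H$. Put $b=\sum_{i\le m'-s}\binom{m'}i$.
\begin{enumerate}[(i)]
\item A given prime occurs with probability at most $2b\Lambda^{-s}$.
\item Some critical prime of $\bX$ occurs with probability at most $2b\Lambda^{-s}\Delta(n^2d\Lambda/\beta)^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_1,\ldots,Y_s$ be copies of $Y$, independent of each other and of $\bX$. Fix $(\fp,H)\in\mathcal H$ and put $y=\PP(Y(\fp)\in H)$. With probability at least $(y-\beta/(2n))^s\ge y^s/2$, the $Y_j(\fp)$ are linearly independent elements of $H$. If in addition $H$ is the row space of $\bX(\fp)$, then the following event $B_I(\fp,H)$ holds for some set $I$ of at most $m'-s$ indices: the $Y_j(\fp)$ and the $X_i(\fp)$ with $i\in I$ form a basis of $H$. The other rows, of which there are at least $s$, lie in $H$. Thus
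\[
\frac{y^s}2\,\PP(\bX(\fp)\text{ has row space }H)\le\Bigl(\frac y\Lambda\Bigr)^s\sum_I\PP(B_I(\fp,H)).
\]
For fixed $\fp$ and $I$ the events $B_I(\fp,H)$ are disjoint. Summing over $H$ proves (i).

Suppose further that $\fp$ is critical. Let $\cF_i$ be the set of minors of size $s+|I|+1$ of the matrix formed by the $Y_j$, the rows indexed by $I$, and $X_i$. All these minors lie in $\fp$. If they lie in a prime $\fq\subseteq\fp$, then $\rank\bX(\fq)\le s+|I|$, since vectors independent at $\fp$ are independent at $\fq$. Hence $\fq=\fp$. By Lemma~\ref{lem:bezout}, $\fp\in\Gamma(\cF_{i_1},\ldots,\cF_{i_r})$ for one of at most $n^r$ tuples of indices.

Add this condition to $B_I(\fp,H)$. The new event is independent of at least $s-r$ of the rows, and these all lie in $H$ with probability at most $(y/\Lambda)^s(\Lambda/\beta)^r$. For fixed $I,i_1,\ldots,i_r$, each outcome belongs to the new event for at most $\Delta(nd)^r$ pairs $(\fp,H)$. Summing as before, now over all pairs, proves (ii).
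\end{proof}

Our first application says that a balanced vector is almost equidistributed along most spanning tuples, even in a space of exponential size. The estimate \eqref{eq:corank} in its proof follows the plan of \cite{HKSS}.

\begin{proposition}\label{pr:spanning}
Put $c_1=\eta^2/20$. Let $k\le n$, let $\xi_1,\ldots,\xi_n\in\Fq^k$ be balanced vectors, and let $|V|\le e^{c_1L}$. Then
\[
\sum_{\substack{v\in V^k\\ v\text{ spans }V}}\Bigl(\prod_{i=1}^n\sigma^{\xi_i}_{1/2}(v)-|V|^{-n}\Bigr)\le e^{-c_1L}.
\]
\end{proposition}
\begin{proof}
By the inequality of arithmetic and geometric means we may assume that all $\xi_i$ equal one vector $\xi$. The terms are nonnegative, so by padding $v$ with zeros and $\xi$ with uniform coordinates we may assume that $k=n$. We may also assume that $V\ne0$, so that $\log q\le c_1L$.

Put $t=\lfloor\eta n/(2\log q)\rfloor$, $m'=n-t$ and $\beta=e^{-\eta L/8}$. Let $Z$ be an $m'\times n$ matrix whose rows are independent copies of $\xi^{(1/8)}$. We claim that
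\begin{equation}\label{eq:corank}
\PP(\rank Z=m'-j)\le(2n\beta)^j\qquad(j\ge1).
\end{equation}
Let $H$ be a possible row space of dimension $m'-j$, and let $w$ be the image of the standard basis in $\Fq^n/H$. A row lies in $H$ with probability $\sigma_{1/8}(w)$. Some $j$ rows of $Z$ lie in the span of the others, so the spaces with $\sigma_{1/8}(w)<\beta$ contribute at most $n^j\beta^j$. For the remaining spaces, Lemma~\ref{lem:gain}(i) gives
\[
\log\frac{\sigma_{1/32}(w)}{\sigma_{1/8}(w)}\ge\eta\eps\Bigl(t+j-\frac{\eta L}{8\log q}\Bigr)\ge\eta\eps j-1+\frac{3\eta^2L}{8\log q}\ge\eta\eps j+4.
\]
Apply Lemma~\ref{lem:exchange}(i) over the ring $\Fq$ with $Y=\xi^{(1/32)}$, $s=\lceil n/2\rceil$ and $\Lambda=e^{\eta\eps j+4}$. Its hypothesis on $Y$ holds by Lemma~\ref{lem:basic}, because $e^{-L/192}\le\beta/(2n)$. These spaces therefore contribute at most $2^{n+1}\Lambda^{-n/2}\le\beta^j$, and \eqref{eq:corank} follows.

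If $v$ is robust, Lemma~\ref{lem:gain}(ii) and the inequality $m'(1+\eta/\log q)\ge n$ give $(|V|\sigma_{1/2}(v))^n\le(|V|\sigma_{1/8}(v))^{m'}$. Also $\sum_{v\in V^n}\sigma_{1/8}(v)^{m'}=\EE|V|^{n-\rank Z}$. By \eqref{eq:corank},
\begin{align}
\sum_{v\text{ robust}}\bigl(\sigma_{1/2}(v)^n-|V|^{-n}\bigr)
&\le|V|^{-n}\sum_{v\in V^n}\bigl((|V|\sigma_{1/8}(v))^{m'}-1\bigr)\notag\\
&=\EE|V|^{m'-\rank Z}-1\le2e^{-\eta L/10}.\label{eq:robust}
\end{align}
In particular $\sum_{v\text{ robust}}\sigma_{1/2}(v)^n\le2$. The same holds in every subspace of $V$.

Now let $v$ span $V$ without being robust. Choose a subspace $V_1$ which maximizes $\codim V_1-\eps|S|$, where $S=\{j:v_j\notin V_1\}$. Then $1\le\codim V_1\le|S|$. Let $v'$ be obtained from $v$ by replacing the terms indexed by $S$ with zero. Comparison with the subspaces of $V_1$ shows that $v'$ is robust in $V_1$. Comparison with $V_1+\operatorname{span}\{v_j:j\in T\}$ shows that for each $T\subseteq S$, the tuple $(v_j)_{j\in T}$ has rank at least $\eps|T|$ in $V/V_1$. Revealing first the coordinates in $S$ and using Lemma~\ref{lem:basic}(iii) in $V/V_1$, we get
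\[
\sigma_{1/2}(v)\le e^{-\eps|S|/12}\sigma_{1/2}(v').
\]
There are at most $(n|V|^2)^u$ choices of $S$, $V_1$ and $(v_j)_{j\in S}$ with $|S|=u$. So these tuples contribute at most $2\sum_{u\ge1}(n|V|^2e^{-L/12})^u\le e^{-L/20}$. With \eqref{eq:robust} this proves the proposition.
\end{proof}

\section{Large Primes}\label{sec:large}
Put $\gamma=c_1/(4N+10)$ and $Q=e^{\gamma L}$. A prime $\fp$ is \emph{large} if $|\fp|>Q$; every prime which is not maximal is large. In this section we show that the rank is unlikely to drop at any large prime.

\begin{definition}\label{def:admissible}
Put $x_0=1$. A random matrix over $R$ is \emph{admissible} of degree $d$ if it equals $\bB+\sum_{a\in\cJ}x_aA_a$, where the entries of the $A_a$ are independent and $\eps$-balanced, and one of the following holds:
\begin{enumerate}[(I)]
\item $\cJ=\{0,1,\ldots,N\}$ and $\bB$ is a fixed matrix of degree at most $d$;
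\item $\cJ=\{0,1,\ldots,N\}\setminus\{1\}$, $d=1$, and $\bB$ is $x_1$ times the rectangular identity matrix.
\end{enumerate}
\end{definition}

Transposes and upper left blocks of admissible matrices are admissible. The matrix in Theorem~\ref{th:main} is of type (II) if $d=1$. If $d\ge2$, it is of type (I) once we condition on its terms of degree at least two.

When a row is appended to a matrix $\bX$ with $m$ columns, we say that $\fp$ \emph{stalls} if the row space of $\bX(\fp)$ is a proper subspace of $K_\fp^m$ and contains the new row.

\begin{lemma}\label{lem:stall}
There is a constant $c_2>0$ with the following property. Let $n/4\le m\le n$ and $m-1\le m'\le\min(m+r,n-1)$. Let $\bX$ consist of the first $m'$ rows of an admissible $(m'+1)\times m$ matrix of degree $d$, and append the last row. A given large prime stalls with probability at most $e^{-2c_2L}$. Some large critical prime of $\bX$ stalls with probability at most $d^re^{-2c_2L}$.
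\end{lemma}
\begin{proof}
We prove both bounds together. Each factor $d^r$ below is to be omitted when the prime is given.

Put $s=\lceil(1-\theta)m\rceil$, where the constant $0<\theta\le1/5$ is so small that the number $b$ in Lemma~\ref{lem:exchange} is at most $e^{\eta s/2}$. Put $\beta=e^{-c'L}$ with $c'=\min\{\gamma/2,\theta/200,\eta/(20r+20)\}$. Call a set of columns \emph{small} if it has at most $1/\eps$ elements. There are at most $n^{1/\eps}\le e^{n/C_0}$ small sets. For $\Lambda=e^\eta$, the bounds of Lemma~\ref{lem:exchange} multiplied by $ne^{n/C_0}$ are at most
\begin{equation}\label{eq:cost}
d^re^{-\eta n/20}.
\end{equation}

Consider a pair $(\fp,H)$ with $\fp$ large and $H$ a proper subspace of $K_\fp^m$. Let $w=(w_j)$ be the image of the standard basis in $K_\fp^m/H$, and put $v=(x_aw_j)_{a\in\cJ,\,j\le m}$. Let $\xi_i$ be the balanced vector of the random coefficients of row $i$, and put
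\[
\rho=\max_{i\le m'+1}\sigma_{1/2}^{\xi_i}(v).
\]
Row $i$ lies in $H$ exactly when $\xi_i\cdot v$ takes a certain value, and this has probability at most $\rho$. Conditioning on $\bX$, we see that stalls at pairs with $\rho<\beta$ have total probability at most $(n+1)\Delta n^rd^r\beta$. It remains to bound the probability that a pair with $\rho\ge\beta$ occurs. We divide these pairs into three classes.

For a small set $S$, let $Y_{i,S}\in R^m$ have $j$th entry $\sum_{a\in\cJ}x_a(\xi_i^{(1/8)})_{a,j}$ if $j\notin S$, and $0$ if $j\in S$. By Lemma~\ref{lem:basic}, it lies in a given subspace of dimension less than $s$ with probability at most $(1-\eps/24)^{\theta n/8}\le\beta/(2n)$.

\emph{Class 1: $\PP(Y_{i,S}(\fp)\in H)\ge e^\eta\rho$ for some $i$ and some small $S$.} Apply Lemma~\ref{lem:exchange} with $Y=Y_{i,S}$ for each $i$ and $S$. The total is at most \eqref{eq:cost}.

For any other pair, Lemma~\ref{lem:gain}(iii) applies with $\tau=1/2$ to an index $i$ attaining $\rho$. It gives a small set $S$, which we fix for each pair, such that
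\[
V_0=\operatorname{span}_{\Fq}\{x_aw_j:a\in\cJ,\ j\notin S\}\quad\text{satisfies}\quad|V_0|\le e^{24\eta}/\rho<|\fp|.
\]

\emph{Class 2: $V_0\ne0$.} Let $V_1=\{z\in V_0:x_1z,\ldots,x_Nz\in V_0\}$. If $V_1=V_0$, then $V_0$ is a nonzero $R$-submodule of a vector space over $K_\fp$, so it contains a copy of $R/\fp$. This is impossible, and therefore $|V_1|\le|V_0|/2$.

Fix $S$ and condition on the random coefficients in the columns of $S$. The rows remain independent. Since the pair is not in Class 1, row $i$ now lies in $H$ with probability at most $\PP(Y_{i,S}(\fp)\in H)<e^\eta\rho$. Discard the pairs which can no longer occur. Let $Z$ be the space of all $y\in\Fq^m$ such that
\[
y_j=0\quad(j\in S\cup\{m\}),\qquad\sum_{i<m}y_i(A_a)_{ij}=0\quad(a\in\cJ,\ j\in S).
\]
It is determined by the conditioning and has codimension at most $(N+2)/\eps+1$.

We claim that $y\cdot w\in V_1$ for all $y\in Z$. Clearly $x_a(y\cdot w)\in V_0$ for $a\in\cJ$, which settles type (I). In type (II), take an outcome in which the rows of $\bX(\fp)$ lie in $H$. Combining the first $m-1$ rows with the coefficients $y_i$ gives
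\[
x_1(y\cdot w)=-\sum_{a\in\cJ}\sum_{j\notin S}\Bigl(\sum_{i<m}y_i(A_a)_{ij}\Bigr)x_aw_j\in V_0,
\]
as claimed. If $Y$ is uniform on $Z$, it follows that
\[
\PP(Y(\fp)\in H)\ge1/|V_1|\ge2e^{-24\eta}\rho\ge e^{2\eta}\rho.
\]
Moreover $Y(\fp)$ lies in a given subspace of dimension less than $s$ with probability at most $q^{s-1-\dim Z}\le2^{-\theta n/8}\le\beta/(2n)$. So Lemma~\ref{lem:exchange} applies with $\Lambda=e^\eta$. Summing over $S$, we again get at most \eqref{eq:cost}.

\emph{Class 3: $V_0=0$.} If such a pair occurs, the kernel of $\bX(\fp)$ is nonzero and supported on $S$. Take a minimal dependent set $T$ of columns of $\bX(\fp)$ with $t=|T|\le1/\eps$, and a set $I$ of $t-1$ rows on which these columns have rank $t-1$. Let $z\in R^T$ be the vector of signed maximal minors of this $(t-1)\times t$ block, with $z=1$ if $t=1$. No $z_j$ lies in $\fp$, whereas $f_i=\sum_{j\in T}\bX_{ij}z_j$ lies in $\fp$ for all $i$.

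If $\fp$ is not given, replace it by a prime contained in it and minimal over the $f_i$. This preserves both properties. By Lemma~\ref{lem:bezout}, the new prime is one of at most $\Delta(nd)^r$ primes determined by the rows in $I$ and by $r$ further rows. Condition on all these rows. At least $n/5$ rows remain. For each of them and each candidate prime, Lemma~\ref{lem:basic}(iii), applied to the entries of $A_0$, shows that $f_i$ lies in the prime with probability at most $e^{-\eps t/12}$. The total is at most
\[
\sum_{t\ge1}n^{2t}\Delta n^{2r}d^re^{-tL/60}\le d^re^{-L/100}.
\]
Adding the four bounds proves the lemma.
\end{proof}

\begin{proposition}\label{pr:large}
Let $k\le n-r$ and let $\bA\in M_{n,k}(R)$ be admissible of degree $d$. For a given large prime $\fp$ we have $\PP(\rank\bA(\fp)<k)\le e^{-c_2L}$. The probability that $\rank\bA(\fp)<k$ for some large prime $\fp$ is at most $d^re^{-c_2L}$.
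\end{proposition}
\begin{proof}
By appending columns we may assume that $k=n-r$. Let $\Omega$ be a set of primes. For a matrix $\bX$ put
\[
\Phi(\bX)=\max\{\dim\fp+\dim\ker\bX(\fp):\fp\in\Omega,\ \ker\bX(\fp)\ne0\},
\]
with $\Phi(\bX)=0$ if there is no such prime. If a row is appended and no prime attaining the maximum stalls, then $\Phi$ decreases or remains zero. Call such a step \emph{successful}.

Let $\bA_{i,j}$ be the upper left $i\times j$ block of $\bA$. We pass from $\bA_{m,m}$ to the transpose of $\bA_{m+1,m+1}$ by appending a row, transposing, and appending another row. The transposition in the middle raises the dimension of every kernel by one, so it changes $\Phi$ to at most $\max(\Phi,r)+1$. Transposing a square matrix does not change $\Phi$. If both steps are successful, it follows that
\[
\Phi(\bA_{m+1,m+1})\le\max\{\Phi(\bA_{m,m})-1,\,r\}.
\]
Start at $m_0=\lceil n/4\rceil$, where $\Phi\le m_0+r$. Since $k\ge2m_0$, success at every step gives $\Phi(\bA_{k,k})\le r$. Success with the last $r$ rows then gives $\Phi(\bA)=0$. Thus $\bA$ has rank $k$ throughout $\Omega$ unless one of at most $2n$ steps fails.

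For the first assertion take $\Omega=\{\fp\}$. For the second take the set of all large primes. This set contains every prime which is contained in one of its members, and for any set with this property the primes attaining the maximum are critical. In both cases Lemma~\ref{lem:stall} bounds the probability that a step fails.
\end{proof}

When all the free coefficients are random, the factor $d^r$ can be removed.

\begin{proposition}\label{pr:uniformd}
There is a constant $c_3>0$ such that the matrix $\bA$ of Theorem~\ref{th:main} has rank less than $k$ at some large prime with probability at most $e^{-c_3L}$.
\end{proposition}
\begin{proof}
Again let $k=n-r$. By conditioning, both bounds of Proposition~\ref{pr:large} hold for $\bA$. So we may assume that $d^r>e^{c_2L/2}$. Let $\rho(\fp)$ be the largest atom of any entry of $\bA(\fp)$. We claim that
\begin{equation}\label{eq:few}
\#\{\fp:\rho(\fp)\ge y\}=O(n^{r+2}y^{-r-1/2})\qquad(d^{-2r}\le y\le1).
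\end{equation}
Put $D=\lceil6\eps^{-1}\log(2/y)\rceil$, which is at most $d$. Fix an entry of $\bA$. For $1\le a\le r$, let $\xi$ be the vector of the coefficients of $1,x_a,\ldots,x_a^{D-1}$ in this entry, and let $f_a\in\Fq[x_a]$ have coefficient vector $\xi^{(1/2)}$. By Lemma~\ref{lem:basic}(ii), $\PP(f_a=0)\le y/2$. Let $g_a$ be the product of the monic irreducible $h\in\Fq[x_a]$ with $\PP(f_a\ne0,\ h\mid f_a)\ge y/2$. Then $\deg g_a\le2D/y$.

If the entry has an atom of size at least $y$ at $\fp$, then $\PP(f_a\in\fp)\ge y$ by \eqref{eq:fourier}, and so $g_a\in\fp$ for every $a$. At most $(2D/y)^r$ primes contain $g_1,\ldots,g_r$. Summing over the entries gives \eqref{eq:few}.

Put $y_0=e^{-c_2L/(2r+1)}$. By \eqref{eq:few} and the first bound of Proposition~\ref{pr:large}, the large primes with $\rho(\fp)\ge y_0$ contribute $O(n^{r+2}e^{-c_2L/2})$.

Lemma~\ref{lem:basic}(i), applied to each column in turn, gives $\PP(\rank\bA(\fp)<k)\le n\rho(\fp)^{r+1}$. Using \eqref{eq:few} in dyadic ranges, we find that the primes with $d^{-2r}\le\rho(\fp)<y_0$ contribute $O(n^{r+3}y_0^{1/2})$.

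Finally, repeat the proof of Proposition~\ref{pr:large} with $\Omega=\{\fp:\rho(\fp)<d^{-2r}\}$. Since $\rho(\fq)\le\rho(\fp)$ for $\fq\subseteq\fp$, only critical primes matter. Given the current block, each of them stalls with probability at most $d^{-2r}$. So $\Omega$ contributes $O(n^{r+2}d^{-r})$.
\end{proof}

\section{Probability of Unimodularity}\label{sec:prob}
Let $k\le n-r$, let $\bA\in M_{n,k}(R)$ be admissible, and let $\cC$ be the quotient of $R^k$ by the rows of $\bA$. Then $\bA$ is unimodular exactly when $\cC=0$. In this section $V$ denotes a finite semisimple $R$-module, and $\Sur$ denotes the number of surjective homomorphisms. Dimensions and spans in $V$ are taken over $\Fq$.

\begin{lemma}\label{lem:count}
Let $u\ge1$. At most $|V|^{(N+2)u}$ subspaces $V_0$ generate $V$ as a module and have codimension $u$ in $V_0+x_1V_0+\cdots+x_NV_0$.
\end{lemma}
\begin{proof}
Choose a basis $y_1,\ldots,y_u$ of the latter space modulo $V_0$. There are linear forms $\lambda_{aj}\in V^*$ such that each operator $T_a=x_a-\sum_j\lambda_{aj}(\cdot)y_j$, $1\le a\le N$, preserves $V_0$. The annihilator $U\subseteq V^*$ of $V_0$ is then a module over the algebra $\mathcal T$ generated by the transposes of the $T_a$. It suffices to show that $U$ has $u$ generators, since these, the $y_j$ and the $\lambda_{aj}$ determine $V_0$.

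The $x_a$ are simultaneously diagonalizable on $V\otimes\overline{\mathbb F}_q$. Choose $t_a$ in a finite extension $\mathbb F_{q^f}$ so that $\sum t_ax_a$ separates their joint eigenvalues, and let $T$ be the transpose of $\sum t_aT_a$. Suppose that an eigenvector $\lambda\in U\otimes\overline{\mathbb F}_q$ of $T$ vanishes on all $y_j$. Then it is an eigenvector of the transpose of $\sum t_ax_a$, and hence of the transpose of each $x_a$. Its kernel is a proper submodule containing $V_0$, which is impossible. So the eigenspaces of $T$ in $U\otimes\overline{\mathbb F}_q$ have dimension at most $u$.

It follows that $U\otimes\mathbb F_{q^f}$ is generated by $u$ vectors over $\mathbb F_{q^f}[T]$. Hence $U^f$ is a quotient of $\mathcal T^{uf}$. Reduce modulo the radical of $\mathcal T$ and compare the multiplicities of the simple modules. This shows that $U$ has $u$ generators modulo the radical, and Nakayama's lemma completes the proof.
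\end{proof}

\begin{lemma}\label{lem:moment}
If $|V|\le Q^2$, then $\EE\Sur(\cC,V)=|V|^{-n}\Sur(R^k,V)+O(e^{-c_1L})$.
\end{lemma}
\begin{proof}
We must sum $\PP(\bA v=0)$ over the tuples $v\in V^k$ which generate $V$. Let $\xi_i$ be the $i$th row of $A_0$. Conditioning on the other $A_a$ and using \eqref{eq:fourier}, we get
\[
\bigl|\PP(\bA v=0)-|V|^{-n}\bigr|\le\prod_i\sigma^{\xi_i}_{1/2}(v)-|V|^{-n}.
\]
Proposition~\ref{pr:spanning} bounds the sum of these errors over the tuples which span $V$. At most $|V|(|V|/q)^k$ tuples do not span $V$. Their share of the main term is at most $|V|q^{-n}$, which is negligible.

It remains to sum $\PP(\bA v=0)$ over the generating tuples whose span $V_0$ is not $V$. Put $V_1=V_0+\sum_{a=1}^Nx_aV_0$ and $u=\dim V_1/V_0\ge1$. If $\bA v=0$ is possible, then the $x_av_j$ with $a\in\cJ\setminus\{0\}$ span $V_1/V_0$. This is clear in type (I). In type (II), row $j$ expresses $x_1v_j$ in terms of these vectors and $V_0$. Consider each row of $\bA v=0$ first modulo $V_0$, where $A_0$ plays no role, and then reveal $A_0$. Lemma~\ref{lem:basic}(i) gives
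\[
\PP(\bA v=0)\le(1-\eps)^{un}\prod_i\sigma^{\xi_i}_{1/2}(v).
\]
By Proposition~\ref{pr:spanning}, the sum over the tuples spanning $V_0$ is at most $2e^{-uL}$. By Lemma~\ref{lem:count}, the total is at most $2\sum_{u\ge1}(|V|^{N+2}e^{-L})^u=O(e^{-L/2})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:general}]
Products below are over maximal ideals, and sums over $V$ are over isomorphism classes. For $V=\bigoplus_\fp(R/\fp)^{j_\fp}$ put
\[
\mu(V)=\prod_\fp(-1)^{j_\fp}|\fp|^{\binom{j_\fp}2},\qquad
G(V)=\prod_\fp\prod_{0\le i<j_\fp}(1+|\fp|^i),\qquad
\nu(V)=\frac{\Sur(\cC,V)}{|\Aut V|}.
\]
Thus $\nu(V)$ counts the submodules of $\cC$ with quotient isomorphic to $V$. We use the identity
\begin{equation}\label{eq:qbinom}
\sum_jt^{\binom j2}\binom mj_{\!t}z^j=\prod_{0\le i<m}(1+t^iz).
\end{equation}
With $z=1$ it shows that $G(V)$ is the sum of $|\mu(V/V')|$ over the submodules $V'$ of $V$. Put $\|\cC\|=\prod_\fp|\cC/\fp\cC|$, which may be infinite. With $z=-1$ the identity shows that
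\[
F=\sum_{|V|\le Q}\mu(V)\nu(V)
\]
equals the indicator of $\cC=0$ whenever $\|\cC\|\le Q$.

At most $\Delta q^{re}$ maximal ideals have $|\fp|=q^e$, by Lemma~\ref{lem:bezout} applied to the elements $x_a^{q^e}-x_a$. For $V=(R/\fp)^j$ we have $G(V)^2/|\Aut V|=O(|\fp|^{-j})$. Hence
\begin{equation}\label{eq:converge}
\sum_V\frac{G(V)^2\,|V|^{1/2-r}}{|\Aut V|}=\prod_\fp\bigl(1+O(|\fp|^{-r-1/2})\bigr)=O(1).
\end{equation}
Since $k\le n-r$, Lemma~\ref{lem:moment} gives $\EE\nu(V)\le2|V|^{-r}/|\Aut V|$ for $|V|\le Q^2$. Grouping pairs of submodules of $\cC$ by their intersection, we get
\[
\EE F^2\le\sum_{|V|\le Q^2}G(V)^2\,\EE\nu(V)=O(1).
\]

Let $\pi$ be the probability that $\bA$ has rank less than $k$ at some large prime. If this does not happen and $\|\cC\|>Q$, then $\cC$ has a semisimple quotient $V$ with $Q<|V|\le Q^2$. By \eqref{eq:converge}, $\PP(\|\cC\|>Q)\le\pi+O(Q^{-1/2})$. The Cauchy--Schwarz inequality now gives
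\[
\PP(\cC=0)=\EE F+O(\pi^{1/2}+Q^{-1/4}).
\]

There are at most $Q^{r+1}\zeta_R(r+1)=O(Q^{r+1})$ modules $V$ with $|V|\le Q$. Apply Lemma~\ref{lem:moment} to each of them, and extend the sum to all $V$ by means of \eqref{eq:converge}. Up to $O(Q^{-1/2})$, this shows that $\EE F$ equals
\[
\sum_V\frac{\mu(V)\Sur(R^k,V)}{|V|^n|\Aut V|}
=\prod_\fp\sum_j(-1)^j|\fp|^{\binom j2-nj}\binom kj_{\!|\fp|}
=\prod_\fp\prod_{i=0}^{k-1}(1-|\fp|^{i-n}).
\]
We have proved, with an implied constant independent of $d$, that
\begin{equation}\label{eq:final}
\PP(\bA\text{ is unimodular})=\prod_{i=0}^{k-1}\zeta_R(n-i)^{-1}+O(\pi^{1/2}+Q^{-1/4}).
\end{equation}
Theorem~\ref{th:general} follows from Proposition~\ref{pr:large}. For Theorem~\ref{th:main} we have $\zeta_R(s)^{-1}=1-q^{r-s}$. Apply \eqref{eq:final} conditionally on the terms of degree at least two, and average. By Jensen's inequality and Proposition~\ref{pr:uniformd}, the average of $\pi^{1/2}$ is at most $e^{-c_3L/2}$.
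\end{proof}

\begin{remark}
The product in Theorem~\ref{th:main} exceeds $1/4$. So for $k<n-r$, given that the first $k$ columns form a unimodular matrix, one more column preserves unimodularity with probability $1-q^{k+r-n}+O(ne^{-c\eps n})$. This is an averaged form, in several variables, of the count $q^n-q^{k+1}$ in \cite[Lem.~2.10]{ARV}.
\end{remark}

\begin{remark}\label{rem:sharp}
Let $r=2$ and $k=d=1$, with uniform coefficients. Use the first entry to eliminate $x_1$. The other entries become the coordinates of $ax_2+b$, with $a,b$ independent and uniform in $\Fq^{n-1}$. They have a common zero exactly when $b$ is a multiple of $a$. The probability of unimodularity is therefore $1-q^{2-n}+(q-1)q^{2-2n}$. So the exact equality in Theorem~\ref{th:arv} fails in two variables.

Now let $q,r,d$ be arbitrary, and let each free coefficient be zero with probability $1-2\eps$ and uniform otherwise. These coefficients are $\eps$-balanced. A zero column in the constant term prevents unimodularity. For $k=1$ the error in Theorem~\ref{th:main} is thus at least $(1-2\eps)^n-q^{r-n}$, so the exponent $\eps n$ has the right order. For $k=n-r$ and $\eps=(\log n)/(3n)$, there is such a column with probability tending to $1$, and the asymptotic formula fails.
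\end{remark}

\begin{remark}\label{rem:range}
Fix $q,r,\eps$, and take $\bA$ as in Theorem~\ref{th:main} but with $n-r<k\le n$. Unimodularity passes to the quotient $R'$ of the polynomial ring by any finite intersection of maximal ideals. This ring has dimension zero, so Theorem~\ref{th:general} bounds the probability by $\zeta_{R'}(r)^{-1}+o(1)$. The Euler product of the polynomial ring diverges at $s=r$. Hence the probability tends to zero as $n\to\infty$, uniformly in $d$.
\end{remark}

We end with a family in several variables for which the product is exact. The case $r=1$ is the theorem of Lieb, Jordan and Helmke. The case $n=rk$ counts the $r$-tuples of $k\times k$ matrices over $\Fq$ with no common eigenvector over $\overline{\mathbb F}_q$.

\begin{proposition}\label{pr:exact}
Let $n,k,r$ be any positive integers with $n\ge rk$. Let $\bB$ be the $n\times k$ matrix obtained by stacking $x_1I_k,\ldots,x_rI_k$ and a zero block. Then $\bB-A$ is unimodular over $\Fq[x_1,\ldots,x_r]$ for exactly $\prod_{i=1}^k(q^n-q^{i+r-1})$ matrices $A\in M_{n,k}(\Fq)$.
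\end{proposition}
\begin{proof}
Let $A$ be uniform and let $\cC$ be the cokernel of $\bB-A$ as above. If $(\bB-A)v=0$, then the span of $v$ is a submodule. Hence $\dim\cC\le k$, and only spanning tuples give surjections from $\cC$. By \eqref{eq:qbinom},
\[
\PP(\cC=0)=\sum_V\mu(V)\,\EE\nu(V)=\sum_{e=0}^kq^{-ne}\binom ke_{\!q}|\GL_e(\Fq)|\sum_{\dim V=e}\frac{\mu(V)}{|\Aut V|}.
\]
Euler's identity $\sum_j(-z)^jt^{\binom j2}/|\GL_j(\mathbb F_t)|=\prod_{i\ge1}(1-zt^{-i})$ gives
\[
\sum_V\frac{\mu(V)z^{\dim V}}{|\Aut V|}=\prod_{i\ge1}\prod_\fp\bigl(1-(zq^{-i})^{\log_q|\fp|}\bigr)=\prod_{i\ge1}(1-q^{r-i}z).
\]
By the same identity, the coefficient of $z^e$ is $(-1)^eq^{\binom e2+re}/|\GL_e(\Fq)|$. Substituting this and using \eqref{eq:qbinom} once more, we get $\PP(\cC=0)=\prod_{i=0}^{k-1}(1-q^{i+r-n})$.
\end{proof}

\end{document}
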